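\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\numberwithin{equation}{section}

\title{A short solution of the Dirichlet problem\\ in five-cyclide coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohl and Volkmer proved that the Dirichlet problem for Laplace's equation,
in each of the three kinds of regions bounded by a coordinate surface of the
five-cyclide system, is solved by a series of separated harmonics.
A simpler proof of this theorem is given. It treats all three regions and all
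parities together, and it uses no growth estimates for eigenvalues or
eigenfunctions. Convergence follows from the monotonicity of one factor of
each harmonic and the mean value property. The required oscillation and
completeness theorems are derived from one-parameter Sturm-Liouville theory.
\end{abstract}

\noindent AMS classification: 35J05, 42C15, 34L10, 34B30

\section{Introduction}

Following ideas of Klein \cite{Klein}, B\^ocher (1894) \cite{Bocher} attacked
potential problems for bodies bounded by confocal cyclides by means of series
of harmonic functions in separated form. He did not prove that the series
converge. One of the most general coordinate systems to which his method
applies is System 12 of Miller (1977) \cite[p.~210]{Miller}, now called the
\emph{five-cyclide system}. It depends on numbers $a_0<a_1<a_2<a_3$, and its
coordinate surfaces are
\begin{equation}\label{1:surface}
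\frac{(x^2+y^2+z^2-1)^2}{s-a_0}+\frac{4x^2}{s-a_1}+\frac{4y^2}{s-a_2}
+\frac{4z^2}{s-a_3}=0 .
\end{equation}
According as $s$ lies in $(a_0,a_1)$, $(a_1,a_2)$ or $(a_2,a_3)$, one obtains
a region $D_1$ inside the unit ball, a ring $D_2$, or a region $D_3$ in the
upper half-space.

Cohl \& Volkmer (2013) \cite[Theorems 6.3, 8.2, 10.2]{CV1} showed that, for
square integrable boundary data on any of these regions, B\^ocher's series
converges absolutely and locally uniformly to a harmonic function with the
prescribed boundary values in the $L^2$-sense. (Statement numbers refer to the
arXiv version.) They quote Klein's oscillation theorem and a completeness
theorem from multiparameter spectral theory \cite{AM,Vbook}. They then estimate
the eigenvalues, bound the products of eigenfunctions by a polynomial in the
oscillation numbers, and offset this growth by the exponential decay of the
third factor. The estimates depend on the region. The theorem was applied to
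the fundamental solution in \cite{CV2}, and similar estimates underlie the
later work on flat-ring and bi-cyclide coordinates \cite{BCV,ACV}.

Our aim is to prove the full theorem, which is Theorem~\ref{5:t1} below,
without these estimates and without quoting multiparameter theory. Two
observations make this possible. First, the third factor of each harmonic
decreases in modulus towards the interior. By Parseval's identity the partial
sums are then controlled in $L^2$ of the solid region, and for harmonic
functions this is enough. Second, if the \emph{value} of the van Vleck
polynomial at the boundary surface is taken as the spectral parameter, all
three eigenvalue problems lead to a positive operator of the same form. That
operator gives the oscillation theorem, completeness and the monotonicity just
mentioned. The argument does not yield the geometric decay of the individual
terms found in \cite{CV1}, which the theorem does not need.

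Several of the tools are borrowed. From \cite{CV1} we take the definitions, the
passage to the hypersphere, the use of Parseval's identity at the boundary, and
the idea that symmetry in the coordinates gives analyticity on the focal curves
(see also \cite[Section~2]{V24}). The sign of the van Vleck polynomial and the
resulting monotonicity occur there as steps towards the decay estimates.
Locating eigenvalues by means of eigencurves is classical; see \cite{BV} and
\cite[Section~4]{V24}. The elimination of one parameter to obtain an elliptic
problem goes back to the early work on integral equations by Hilb \cite{Hilb}
and Hilbert \cite{Hilbert}, whose details we have not compared with ours; for
later expansion theorems see Faierman \cite{F69,F81}. Our use of the mean value
property is standard in the theory of harmonic Bergman spaces
\cite[Chapter~8]{ABR}.

The coordinates and the separation of variables are derived in
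Section~\ref{coord}. Section~\ref{SL} treats the eigenvalue problem,
Section~\ref{harm} constructs the internal harmonics, and
Section~\ref{Dirichlet} solves the Dirichlet problem. No result of \cite{CV1}
is assumed.

\section{Five-cyclide coordinates on $\R^3$}\label{coord}

Throughout, $l\in\{1,2,3\}$ and $m\in\{0,1,2,3\}$. We put
\[
I_l=(a_{l-1},a_l),\qquad P(s)=\prod_m(s-a_m),\qquad \omega=|P|^{1/2},\qquad
\eps_l=(-1)^{l+1},
\]
so that $P=-\eps_l\omega^2$ on $I_l$. A point $\rr=(x,y,z)$ with $\rho=|\rr|$
has the stereographic image
\[
(\xi_0,\xi_1,\xi_2,\xi_3)=(1+\rho^2)^{-1}(1-\rho^2,2x,2y,2z)
\]
on the unit sphere of $\R^4$. Its five-cyclide coordinates $s_1\le s_2\le s_3$
are the zeros of the monic cubic
\begin{equation}\label{2:chi}
\chi(s)=P(s)\sum_m\frac{\xi_m^2}{s-a_m}=\prod_l(s-s_l);
\end{equation}
compare (\ref{1:surface}). Setting $s=a_m$ gives
\begin{equation}\label{2:inverse}
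P'(a_m)\,\xi_m^2=\prod_l(a_m-s_l).
\end{equation}
If no $\xi_m$ vanishes, these four numbers alternate in sign, so $s_l\in I_l$.
By continuity, $s_l$ is a continuous function from $\R^3$ to $\bar I_l$.
Conversely, for given $s_l\in I_l$, (\ref{2:inverse}) defines positive numbers
$\xi_m^2$, and partial fractions show that they satisfy (\ref{2:chi}) and have
sum $1$. Hence $s_1,s_2,s_3$ are coordinates on
\[
R=\{\rr: x,y,z>0,\ \rho<1\}
\]
with range $I_1\times I_2\times I_3$.

Let $\sigma_0(\rr)=\rho^{-2}\rr$, and let $\sigma_1,\sigma_2,\sigma_3$ reverse
the signs of $x,y,z$, respectively. The map $\sigma_m$ reverses the sign of
$\xi_m$ and fixes the other components. We call the sixteen images of $R$ under
the group generated by these maps \emph{cells}. They cover $\R^3$ except for
the unit sphere and the coordinate planes, and $s_1,s_2,s_3$ are coordinates on
each of them.

We shall also use the variable $t_l=\int_{a_0}^{s_l}d\tau/\omega(\tau)$. It runs
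over a compact interval $T_l$ as $s_l$ runs over $\bar I_l$, and $s_l$ is a
continuous function of $t_l$. Differentiation with respect to $t_l$ is written
as a dot or as $\partial_l$. Let
\[
\mu_1=s_3-s_2,\qquad \mu_2=s_3-s_1,\qquad \mu_3=s_2-s_1,\qquad
V=\mu_1\mu_2\mu_3,
\]
so that $\chi'(s_l)=\eps_lV/\mu_l$. By (\ref{2:inverse}),
\[
4\sum_m\frac{\partial\xi_m}{\partial s_l}\frac{\partial\xi_m}{\partial s_{l'}}
=\sum_m\frac{\xi_m^2}{(s_l-a_m)(s_{l'}-a_m)} .
\]
This is minus the divided difference of $\chi/P$ at $s_l,s_{l'}$. It vanishes
for $l\ne l'$ and equals $-\chi'(s_l)/P(s_l)$ for $l=l'$. Therefore the metric
of the sphere is
\begin{equation}\label{2:metric}
\frac{4\,|d\rr|^2}{(1+\rho^2)^2}=\sum_m d\xi_m^2
=\frac V4\sum_l\frac{dt_l^2}{\mu_l},
\end{equation}
and the Euclidean scale factor of $t_l$ is
\begin{equation}\label{2:scale}
H_l=\tfrac14(1+\rho^2)(V/\mu_l)^{1/2}.
\end{equation}

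For real $\lambda_1,\lambda_2$ consider the Fuchsian equation
\begin{equation}\label{2:Fuchs}
P(s)E''+\tfrac12P'(s)E'+Q(s)E=0,\qquad
Q(s)=\tfrac3{16}s^2+\lambda_1s+\lambda_2 ,
\end{equation}
with van Vleck polynomial $Q$. Its exponents at each $a_m$ are $0$ and
$\frac12$. On $I_l$ it is equivalent to the regular equation
\begin{equation}\label{2:ode}
\ddot E=\eps_lQ(s_l)E,\qquad t_l\in T_l .
\end{equation}
The following fact is classical.

\begin{thm}\label{2:t1}
If $E_l$ solves (\ref{2:Fuchs}) on $I_l$ for $l=1,2,3$, then
$(1+\rho^2)^{-1/2}E_1(s_1)E_2(s_2)E_3(s_3)$ is harmonic in every cell.
\end{thm}

\begin{proof}
The Laplace-Beltrami operator of (\ref{2:metric}) is
$\Delta_S=4V^{-1}\sum_l\mu_l\partial_l^2$, because $\mu_l$ does not depend on
$t_l$. For $W=E_1E_2E_3$, (\ref{2:ode}) and Lagrange interpolation give
\[
\Delta_SW=4\sum_l\frac{Q(s_l)}{\chi'(s_l)}\,W=\frac34W .
\]
The metric is also $\psi^4|d\rr|^2$, where $\psi=2^{1/2}(1+\rho^2)^{-1/2}$
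satisfies $\Delta\psi=-\frac34\psi^5$. Hence
$\Delta(\psi W)=\psi^5\Delta_SW+W\Delta\psi=0$.
\end{proof}

\section{The two-parameter Sturm-Liouville problem}\label{SL}

From now on we fix $k\in\{1,2,3\}$, the number of the Dirichlet problem, and
denote the two remaining indices by $i<j$. Thus $\mu_k=s_j-s_i$. The end points
of $I_i$ and $I_j$ are the $a_m$ with $m$ in
\[
J=\{i-1,i\}\cup\{j-1,j\}.
\]
A \emph{parity} is a vector $\p=(p_m)_{m\in J}$ with entries $0$ or $1$. It
prescribes the boundary conditions
\begin{equation}\label{3:bc}
\dot E=0\ \text{ at $a_m$ if $p_m=0$},\qquad E=0\ \text{ at $a_m$ if $p_m=1$}.
\end{equation}
We say that $(\lambda_1,\lambda_2)\in\R^2$ is an \emph{eigenvalue} if, for both
$l=i$ and $l=j$, equation (\ref{2:ode}) has a nontrivial solution $E_l$
satisfying (\ref{3:bc}) at the two ends of $I_l$. Let
\[
H=L^2(T_i\times T_j,\ \mu_k\,dt_i\,dt_j).
\]

We need these facts about a single equation; see \cite[Chapters V, VI]{CH}.
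Let $\delta>0$ and $q$ be real continuous functions on a compact interval. Let
$Lf=\delta^{-1}(-\ddot f+qf)$ act on the real $C^2$ functions satisfying a
given Dirichlet or Neumann condition at each end. Then $L$ is symmetric in
$L^2(\delta\,dt)$ and has simple eigenvalues $\nu_0<\nu_1<\dots$ tending to
infinity. The normalized eigenfunctions form an orthonormal basis, and the
$n$th has exactly $n$ interior zeros. Moreover,
\begin{equation}\label{3:minmax}
\nu_n=\min_{\dim U=n+1}\ \max_{f\in U,\ \|f\|=1}(Lf,f),
\end{equation}
where $U$ ranges over subspaces of the domain of $L$, and the minimum is
attained.

\begin{thm}\label{3:t1}
Fix a parity $\p$.
\begin{enumerate}
\item[(a)] For each $\n=(n_i,n_j)\in\N_0^2$ there is exactly one eigenvalue
whose eigenfunctions $E_{i,\n}$, $E_{j,\n}$ have $n_i$ zeros in $I_i$ and $n_j$
zeros in $I_j$, respectively.
\item[(b)] The corresponding polynomial $Q_\n$ satisfies $\eps_kQ_\n>0$ on
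$I_k$.
\item[(c)] The products $E_{i,\n}E_{j,\n}$, taken real and of norm $1$, form an
orthonormal basis of $H$.
\end{enumerate}
\end{thm}

\begin{proof}
Take any $d\in I_k$, and replace $\lambda_1,\lambda_2$ by parameters
$\alpha,\kappa$ defined by
\[
Q(s)=\tfrac3{16}(s-d)^2+\alpha(s-d)+\eps_k\kappa .
\]
For $l=i,j$ the function $\delta_l=|s_l-d|$ is continuous and positive on
$T_l$. For each of the three values of $k$,
\begin{equation}\label{3:signs}
\eps_i(s_i-d)=-\delta_i,\qquad \eps_j(s_j-d)=\delta_j,\qquad
\eps_i\eps_j=-\eps_k .
\end{equation}
Hence the two equations (\ref{2:ode}) read $L_i(\kappa)E_i=\alpha E_i$ and
$L_j(\kappa)E_j=-\alpha E_j$, where
\[
L_l(\kappa)=\delta_l^{-1}
\left(-\partial_l^2+\eps_l\left(\tfrac3{16}\delta_l^2+\eps_k\kappa\right)\right).
\]
Using (\ref{3:signs}) again, we find $L_i(\kappa)+L_j(\kappa)=\cL-\kappa w$ with
\[
\cL=-\delta_i^{-1}\partial_i^2-\delta_j^{-1}\partial_j^2+\tfrac3{16}\mu_k,
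\qquad w=\frac{\mu_k}{\delta_i\delta_j}.
\]
The function $w$ is bounded and positive almost everywhere.

Let $\nu_{l,n}(\kappa)$ be the eigenvalues of $L_l(\kappa)$ under
(\ref{3:bc}). For each real $\kappa$, the products $Y_\n^\kappa$ of the
normalized eigenfunctions of $L_i(\kappa)$ and $L_j(\kappa)$ form an
orthonormal basis of
\[
H_0=L^2(T_i\times T_j,\ \delta_i\delta_j\,dt_i\,dt_j),
\]
whose inner product we write as $(\cdot,\cdot)$. They satisfy
\begin{equation}\label{3:Y}
(\cL-\kappa w)Y_\n^\kappa=\Lambda_\n(\kappa)Y_\n^\kappa,\qquad
\Lambda_\n(\kappa)=\nu_{i,n_i}(\kappa)+\nu_{j,n_j}(\kappa).
\end{equation}
The eigenvalues sought in (a) correspond exactly to the zeros $\kappa$ of
$\Lambda_\n$, with $\alpha=\nu_{i,n_i}(\kappa)$. At such a zero, $Y_\n^\kappa$
is a multiple of $E_{i,\n}E_{j,\n}$.

\smallskip
\emph{Proof of (a) and (b).} Adding two instances of (\ref{3:minmax}) gives
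\[
\Lambda_\n(\kappa)=\min_{U_i,U_j}\ \max_\Phi\
\bigl\{(\cL\Phi,\Phi)-\kappa(w\Phi,\Phi)\bigr\},
\]
where $\dim U_l=n_l+1$ and $\Phi=f_if_j$ with unit vectors $f_l\in U_l$. Since
$w$ is bounded, $\Lambda_\n$ is continuous. Integration by parts gives
$(\cL\Phi,\Phi)\ge\frac3{16}(\mu_k\Phi,\Phi)>0$, so $\Lambda_\n(0)>0$. Now fix
$\kappa$ and minimizing spaces $U_i,U_j$. On the resulting compact set of
functions $\Phi$, the form $(w\Phi,\Phi)$ has a minimum $c>0$. Therefore
\[
\Lambda_\n(\kappa')\le\Lambda_\n(\kappa)-c(\kappa'-\kappa)
\qquad\text{for all }\kappa'>\kappa .
\]
Thus $\Lambda_\n$ decreases strictly to $-\infty$. It has exactly one zero,
and this zero is positive. This proves (a) and shows that $\eps_kQ_\n(d)>0$.
By (a), $Q_\n$ does not depend on the choice of $d\in I_k$, so (b) follows.

\smallskip
\emph{Proof of (c).} If $\n\ne\n'$, then $Q_\n\ne Q_{\n'}$, because $Q$
determines the eigenfunctions up to constant factors. From (\ref{2:ode}) and
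(\ref{3:bc}),
\[
\int_{T_l}(Q_\n-Q_{\n'})(s_l)\,E_{l,\n}E_{l,\n'}\,dt_l=0,\qquad l=i,j .
\]
These are two homogeneous linear equations for the two coefficients of
$Q_\n-Q_{\n'}$, so their determinant vanishes. Up to sign, the determinant is
the inner product in $H$ of $E_{i,\n}E_{j,\n}$ and $E_{i,\n'}E_{j,\n'}$.

For completeness, define $A$ on $H_0$ by $AY_\n^0=\Lambda_\n(0)^{-1}Y_\n^0$.
This operator is self-adjoint and injective, and it is compact because
$\Lambda_\n(0)\to\infty$ as $n_i+n_j\to\infty$. If $\Phi$ is a product of $C^2$
functions satisfying (\ref{3:bc}), then
$(\cL\Phi,Y_\n^0)=\Lambda_\n(0)(\Phi,Y_\n^0)$, and so $A\cL\Phi=\Phi$.

The operator $B=w^{1/2}Aw^{1/2}$ is again self-adjoint, injective and compact.
Hence $H_0$ has an orthonormal basis of functions $h$, each satisfying
$h=\kappa Bh$ for some real $\kappa$. Given such an $h$, put
$F=\kappa A(w^{1/2}h)\in H_0$. Then $h=w^{1/2}F$ and $F=\kappa A(wF)$, so
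\[
(F,\cL\Phi)=\kappa(wF,A\cL\Phi)=\kappa(F,w\Phi).
\]
With $\Phi=Y_\n^\kappa$, (\ref{3:Y}) turns this into
\[
\Lambda_\n(\kappa)\,(F,Y_\n^\kappa)=0\qquad\text{for all }\n .
\]
Only finitely many $\Lambda_\n(\kappa)$ vanish, so $F$ is a finite linear
combination of products $E_{i,\n}E_{j,\n}$. Multiplication by $w^{1/2}$ maps
$H$ unitarily onto $H_0$. The functions $F$ therefore form an orthonormal basis
of $H$, and the products are complete.
\end{proof}

\section{Internal harmonics}\label{harm}

Fix $d\in I_k$. The region $D=D_k$ is given by
\[
D_1=\{\rho<1,\ s_1>d\},\qquad D_2=\{s_2<d\},\qquad D_3=\{z>0,\ s_3<d\}.
\]
It is open, and it is bounded because $s_l\to a_l$ as $\rho\to\infty$. Let
$a_*=a_1$ if $k=1,2$ and $a_*=a_2$ if $k=3$, and let $I_*\subset I_k$ be the
open interval between $a_*$ and $d$. Let $\Gamma$ be the group generated by the
$\sigma_m$, $m\in J$. Its order $N$ is $8,16,8$ for $k=1,2,3$. Apart from
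points on the unit sphere and the coordinate planes, $D$ is the disjoint union
of the sets
\[
\{\rr\in\sigma R: s_k\in I_*\},\qquad \sigma\in\Gamma .
\]
The characters of $\Gamma$ are the $\theta_\p$ with
$\theta_\p(\sigma_m)=(-1)^{p_m}$.

Write $\q=(\n,\p)$, and let $E_{i,\q},E_{j,\q}$ be the normalized
eigenfunctions of Theorem~\ref{3:t1}. For the same eigenvalue, let $E_{k,\q}$
be the solution of (\ref{2:Fuchs}) on $I_k$ which satisfies (\ref{3:bc}) at
$a_*$, scaled so that $E_{k,\q}$ or $\dot E_{k,\q}$ equals $1$ there. The
\emph{internal harmonic of the $k$th kind} is
\begin{equation}\label{4:G}
G_\q=\theta_\p(\sigma)(1+\rho^2)^{-1/2}E_{1,\q}(s_1)E_{2,\q}(s_2)E_{3,\q}(s_3)
\qquad\text{on }\sigma R,\ \sigma\in\Gamma .
\end{equation}
This is the function $G^{(k)}_{\n,\p}$ of \cite{CV1}.

\begin{lemma}\label{4:l1}
We have $E_{k,\q}(d)\ne0$, and $r_\q(s):=E_{k,\q}(s)/E_{k,\q}(d)$ lies in
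$(0,1]$ for $s\in I_*$.
\end{lemma}

\begin{proof}
Let $E=E_{k,\q}$. By (\ref{2:ode}) and Theorem~\ref{3:t1}(b),
$\partial_k^2(E^2)=2\dot E^2+2\eps_kQE^2>0$ on $I_k$. By (\ref{3:bc}),
$\partial_k(E^2)=0$ at $a_*$. So $E^2$ increases strictly with the distance
from $a_*$.
\end{proof}

\begin{lemma}\label{4:l2}
The function $G_\q$ extends to a harmonic function on $D$.
\end{lemma}

\begin{proof}
All three coordinates of a point of $D$ lie in
$S=\bar I_i\cup\bar I_j\cup\bar I_*$. For $k=1,2,3$ this set is $[d,a_3]$,
$[a_0,d]\cup[a_2,a_3]$, $[a_0,d]$, respectively. By the method of Frobenius,
(\ref{2:Fuchs}) has the fundamental system $f_0(s)$, $|s-a_m|^{1/2}f_1(s)$ on
each side of $a_m$. Here $f_0,f_1$ are analytic and nonzero at $a_m$, and are
the same on both sides. Since $\dot E=\omega E'$, condition (\ref{3:bc})
selects the multiples of $|s-a_m|^{p_m/2}f_{p_m}(s)$. Consequently, on $S$, the
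three quotients
\[
E_{l,\q}(s)\prod_{m\in J}|s-a_m|^{-p_m/2}
\]
are analytic up to the end points, and adjacent ones continue each other up to
nonzero factors. They are thus constant multiples of the restrictions of one
function $v$, holomorphic in a complex neighborhood of $S$. Now
(\ref{2:inverse}) transforms (\ref{4:G}) into
\begin{equation}\label{4:G2}
G_\q=\mathrm{const}\cdot(1+\rho^2)^{-1/2}\,v(s_1)v(s_2)v(s_3)
\prod_{m\in J}\xi_m^{p_m},
\end{equation}
with the same constant in all cells.

Choose a contour around $S$ in that neighborhood. The coefficients of $\chi$
are analytic in $\rr$, so the power sums
\[
\sum_l v(s_l)^n=\frac1{2\pi\mathrm i}\oint
v(\zeta)^n\frac{\chi'(\zeta)}{\chi(\zeta)}\,d\zeta,\qquad n=1,2,3,
\]
are real-analytic on $D$, even where two coordinates coincide. The product
$v(s_1)v(s_2)v(s_3)$ is a polynomial in these sums. Hence (\ref{4:G2}) is
real-analytic on $D$. Its Laplacian vanishes on a dense subset by
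Theorem~\ref{2:t1}, and therefore everywhere in $D$.
\end{proof}

As $d$ is arbitrary, $G_\q$ is in fact harmonic on $\{\rho<1\}$, $\{s_2<a_2\}$
or $\{z>0\}$, for $k=1,2,3$, respectively.

\section{The Dirichlet problem}\label{Dirichlet}

For $s\in I_k$ let $\Sigma_s$ be the surface $s_k=s$, restricted to $\rho<1$ if
$k=1$ and to $z>0$ if $k=3$. It is compact, since (\ref{2:inverse}) gives
$s_1=a_0$ for $\rho=1$ and $s_3=a_3$ for $z=0$. We have $\Sigma_d=\partial D$,
and $\Sigma_s\subset D$ for $s\in I_*$. Apart from finitely many curves,
$\Sigma_s$ consists of $N$ patches, one in each cell $\sigma R$,
$\sigma\in\Gamma$, and each patch is parametrized by $(t_i,t_j)$.

For a function $u$ on $\Sigma_s$, let $[u]_s$ denote $(1+\rho^2)^{1/2}u$
expressed in the variables $(\sigma,t_i,t_j)$. Let $\cH$ be the Hilbert space
of complex functions of these variables with
\[
\|g\|^2=\frac1N\sum_{\sigma\in\Gamma}\int_{T_j}\int_{T_i}
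|g(\sigma,t_i,t_j)|^2\,\mu_k\,dt_i\,dt_j<\infty .
\]
By Theorem~\ref{3:t1}(c) and the orthogonality of characters, the functions
$\Psi_\q=\theta_\p E_{i,\q}E_{j,\q}$ form an orthonormal basis of $\cH$. By
(\ref{4:G}), $[G_\q]_s=E_{k,\q}(s)\Psi_\q$.

\begin{thm}\label{5:t1}
Let $k\in\{1,2,3\}$ and $d\in I_k$. Let $e$ be a function on $\partial D_k$
with $[e]_d\in\cH$, and let $c_\q=\langle[e]_d,\Psi_\q\rangle$ be its Fourier
coefficients. Then the series
\begin{equation}\label{5:series}
u=\sum_\q\frac{c_\q}{E_{k,\q}(d)}\,G_\q
\end{equation}
converges absolutely and uniformly on every compact set $K\subset D_k$; indeed,
the suprema of the moduli of its terms over $K$ have a finite sum. The function
$u$ is harmonic in $D_k$, and it has boundary values $e$ in the sense that
\begin{equation}\label{5:boundary}
\bigl\|[u]_s-[e]_d\bigr\|\to0\qquad\text{as }s\to d,\ s\in I_* .
\end{equation}
\end{thm}

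\begin{proof}
Put $U_\q=G_\q/E_{k,\q}(d)$, so that $[U_\q]_s=r_\q(s)\Psi_\q$. For a finite
sum $f=\sum\gamma_\q U_\q$, Lemma~\ref{4:l1} gives
\[
\|[f]_s\|^2=\sum r_\q(s)^2|\gamma_\q|^2\le\sum|\gamma_\q|^2,\qquad s\in I_* .
\]
By (\ref{2:scale}), the volume element is
$\frac1{64}(1+\rho^2)^3\mu_i\mu_j\mu_k\,dt_1\,dt_2\,dt_3$. The factors
$\rho,\mu_i,\mu_j$ are bounded on $D$, and $T_k$ has finite length. Integrating
over $t_k$, we obtain a constant $C$ independent of $f$ such that
\begin{equation}\label{5:L2}
\int_D|f|^2\,d\rr\le C\sum|\gamma_\q|^2 .
\end{equation}

Choose $\eta>0$ so that the $2\eta$-neighborhood of $K$ lies in $D$. Let $K'$
be the $\eta$-neighborhood of $K$, and let $\beta$ be the volume of a ball of
radius $\eta$. By Lemma~\ref{4:l2} and the mean value property,
\begin{equation}\label{5:mean}
|f(\rr)|^2\le\beta^{-1}\int_{|\rr'-\rr|<\eta}|f(\rr')|^2\,d\rr',
\qquad \rr\in K'.
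\end{equation}
Fix $\rr\in K'$ and take $\gamma_\q=U_\q(\rr)$ for $\q$ in any finite set.
Then $f(\rr)=\sum\gamma_\q^2$, so (\ref{5:L2}) and (\ref{5:mean}) give
$\sum\gamma_\q^2\le C/\beta$. Thus $\sum_\q U_\q^2\le C/\beta$ on $K'$.
Applying (\ref{5:mean}) to each $U_\q$ separately, we get
\[
\sum_\q\sup_K U_\q^2\le\beta^{-1}\int_{K'}\sum_\q U_\q^2\,d\rr<\infty .
\]
Since $\sum|c_\q|^2<\infty$, the Cauchy-Schwarz inequality shows that
$\sum_\q|c_\q|\sup_K|U_\q|<\infty$. This is the asserted convergence, and it
implies that $u$ is harmonic.

For $s\in I_*$ the series converges uniformly on $\Sigma_s$, so
$[u]_s=\sum c_\q r_\q(s)\Psi_\q$ in $\cH$. By Parseval's identity,
\[
\bigl\|[u]_s-[e]_d\bigr\|^2=\sum_\q|c_\q|^2\bigl(1-r_\q(s)\bigr)^2 .
\]
Each term is at most $|c_\q|^2$ and tends to $0$ as $s\to d$. Dominated
convergence gives (\ref{5:boundary}).
\end{proof}

Suppose in particular that $(1+\rho^2)^{1/2}e$ has parity $\p$, that is,
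$[e]_d=\theta_\p\,g$ with $g\in H$. Then only this parity occurs in
(\ref{5:series}), the norm in (\ref{5:boundary}) reduces to that of $H$, and
\[
c_\q=\int_{I_j}\int_{I_i}\frac{s_j-s_i}{\omega(s_i)\omega(s_j)}\,
g\,E_{i,\q}(s_i)E_{j,\q}(s_j)\,ds_i\,ds_j .
\]
For $k=1,2,3$ this gives Theorems 6.3, 8.2 and 10.2 of \cite{CV1},
respectively.

Finally, let $h_k=H_k/\omega(d)$ be the scale factor of $s_k$ on $\partial D$.
By (\ref{2:scale}), the surface element is
\[
dS=H_iH_j\,dt_i\,dt_j=\tfrac14\omega(d)(1+\rho^2)h_k\,\mu_k\,dt_i\,dt_j .
\]
Since $\mu_i\mu_j=|s_i-d|\,|s_j-d|$ there, $h_k$ lies between two positive
constants. The hypothesis of Theorem~\ref{5:t1} therefore says exactly that
$e\in L^2(\partial D,dS)$, and for every such $e$,
\[
c_\q=\frac{4}{N\omega(d)E_{k,\q}(d)}\int_{\partial D}\frac{e\,G_\q}{h_k}\,dS .
\]
With $N=8,16,8$ these are the three surface integral formulas of \cite{CV1}.

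\end{document}
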